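\documentclass[11pt,reqno]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cP{\mathcal P}
\def\cD{\mathcal D}
\def\cV{\mathcal V}
\def\fB{\mathfrak B}
\newcommand{\var}{\text{-}\mathrm{var}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumptionalt}{Assumption}
\newenvironment{assumptionp}[1]{\renewcommand\theassumptionalt{#1}\assumptionalt}{\endassumptionalt}
\numberwithin{equation}{section}

\begin{document}
\title[BSDEs with nonlinear Young drivers: the optimal range]{Backward stochastic differential equations with nonlinear Young drivers: the optimal range of exponents}
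\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study backward stochastic differential equations (BSDEs) containing a term $\int_t^T g(Y_r)\eta(dr,X_r)$, where $\eta$ is bounded, $\tau$-H\"older in time and $\lambda$-H\"older in space. When $X$ is a diffusion, well-posedness was known under Young's condition $\tau+\lambda/2>1$. We prove that it holds for all diffusions with bounded Lipschitz coefficients, however degenerate, if and only if $\tau>1/2$ and $\tau+\lambda>1$.

This rests on a criterion valid for every continuous adapted process $X$. The equation is solvable for all drivers of finite $1/\tau$-variation exactly when $\tau>1/2$ and the conditional laws of $X$ satisfy an inequality of Young type. No regularity of the paths of $X$ is needed. We also find the threshold for It\^o processes with rough volatility, and show that every $\lambda>0$ is admissible for uniformly elliptic diffusions and for reflected Brownian motion.
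\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)_{t\in[0,T]}$, and let $X$ be a continuous adapted process in $\R^d$. We are concerned with the BSDE
\begin{equation}\label{e:BSDE}
Y_t=\xi+\int_t^T f(r,Y_r,Z_r)dr+\sum_{i=1}^M\int_t^T g_i(Y_r)\eta^i(dr,X_r)-\int_t^T Z_rdW_r,\quad t\in[0,T],
\end{equation}
for the unknown $(Y_t,Z_t)\in\R^N\times\R^{N\times d}$. The driver $\eta(t,x)$ is deterministic and bounded, with regularity $\tau$ in time and $\lambda$ in space. Song, Zhang and Zhang \cite[Theorem 1]{SZZ1} proved existence and uniqueness for bounded $\xi$, Lipschitz $f$, and $g$ with two bounded derivatives. They assume that the $p$-variation of $X$ has bounded conditional moments for some $p>2$ with
\begin{equation}\label{e:Young}
\tau+\lambda/p>1.
\end{equation}
For a diffusion this means $\tau+\lambda/2>1$.

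We keep their hypotheses on $(\xi,f,g)$ and their solution space, and determine what should replace \eqref{e:Young}. Theorems \ref{thm:suff} and \ref{thm:nec} give the answer for each individual $X$. \emph{Equation \eqref{e:BSDE} is well posed for all such data and all drivers of finite $1/\tau$-variation if and only if $\tau>1/2$ and $X$ satisfies Assumption \ref{C}.} That assumption involves only the laws of $X_t$ given $\mathcal F_s$. Theorems \ref{thm:range} and \ref{thm:sharp} turn it into the following explicit ranges, in all of which $\tau>1/2$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
process $X$ & well posed if & counterexample if\\ \hline
diffusion, bounded Lipschitz coefficients & $\tau+\lambda>1$ & $\tau+\lambda\le1$\\
It\^o process, volatility of regularity $\alpha\in[0,\frac12]$ & $\tau+(\frac12+\alpha)\lambda>1$ & $\tau+(\frac12+\alpha)\lambda<1$\\
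diffusion as above, uniformly elliptic & $\lambda>0$ &
\end{tabular}
\end{center}

The first line is a special case of a more general fact. If $X=V+\int\sigma(r,X_r)dW_r$ with $\sigma$ bounded and Lipschitz, then \eqref{e:Young} is needed only for the variation index of $V$. Taking $\sigma=0$ recovers \cite[Theorem 1]{SZZ1}.

\subsection{Motivations and literature review}

In the Markovian case, \eqref{e:BSDE} is the probabilistic counterpart of a parabolic equation with the noise term $g(u)\partial_t\eta$. A main attraction of the probabilistic approach is that it tolerates degenerate operators. It is therefore natural to ask how rough the noise may be when no ellipticity is assumed. If $\tau$ is close to $1/2$, then \eqref{e:Young} requires $\eta$ to be almost Lipschitz in space. Our result shows that $\lambda=1/2$ suffices.

After the classical theory of Pardoux-Peng \cite{PP}, BSDEs with an irregular driver independent of $x$ were studied by Diehl-Friz \cite{DF} and Diehl-Zhang \cite{DZ}. Later contributions include Liang-Tang \cite{LT} on systems, Becherer-Sun \cite{BS} on discontinuous drivers, and the intrinsic rough theory of Friz-Song-Zhang-Zhang \cite{FSZZ}. Space-dependent drivers were treated in \cite{SZZ1} by means of the nonlinear Young integral of Catellier-Gubinelli \cite{CG} and Hu-L\^e \cite{HL}. The sequel \cite{SZZ2} allows unbounded drivers and retains \eqref{e:Young}.

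It is well known that \emph{nondegenerate} noise allows one to integrate beyond Young's condition. For elliptic diffusions, \cite[Section 4]{HL} defines $\int\eta(dr,X_r)$ through It\^o's formula and Schauder estimates. The stochastic sewing lemma of L\^e \cite{Le} and its extension by Matsuda-Perkowski \cite{MP} exploit smoothing by Brownian or fractional Brownian motion. Bugini-Coghi-L\^e-Ling \cite{BCLL} prove Krylov-type estimates for Young integrals along uniformly elliptic diffusions, and Assumption \ref{C} is an estimate of a similar kind. We know of no earlier result beyond \eqref{e:Young} for general degenerate diffusions.

The proofs address three difficulties.

(i) A degenerate diffusion need not smooth in space. We use regularity in time instead. Along an increasing family of covariances, the total variation of the centered Gaussian laws is controlled by the growth of the log-determinant, so degeneracy costs only a logarithm (Lemma \ref{lem:gauss}). We compare $X$ with conditionally Gaussian processes by freezing the volatility, as in Fournier-Printems \cite{FP}. To reach the sharp exponent, we freeze at all dyadic scales and apply the Gaussian estimate to the joint law of two consecutive approximations.

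(ii) An exact criterion leaves no room to lose an arbitrarily small amount of regularity. The martingale decomposition of \cite{Le} bounds the Riemann sums. Their convergence comes from a gliding hump argument (Lemma \ref{lem:hump}).

(iii) Without \eqref{e:Young}, the pathwise estimates of \cite{SZZ1} are unavailable, and $\int\eta(dr,X_r)$ must be treated as a random Young driver. This produces the loss of integrability pointed out in \cite[Remark 3.2]{SZZ1}. We remove it with the John-Nirenberg inequality for variation norms, following \cite{LeJN,FSZZ}. The fixed-point scheme is then that of \cite{DZ,SZZ1}.

We do not treat unbounded drivers or terminal values. In the second line of the table, the case of equality remains open when $\alpha<1/2$.

Section \ref{sec:int} constructs the integral and Section \ref{sec:BSDE} proves the criterion. Section \ref{sec:diff} derives the explicit ranges and their optimality. Section \ref{sec:refl} treats reflected processes, and Appendix \ref{app} collects some facts on $p$-variation.

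\subsection{Notations}

\begin{itemize}
\item {\it General:} We write $\E_t=\E[\,\cdot\,|\mathcal F_t]$ and $y_{s,t}=y_t-y_s$. The symbol $\|\cdot\|_\infty$ denotes the essential supremum over all variables, and $\lesssim$ denotes an inequality up to a constant depending only on the fixed parameters. Partitions $\cP$ are deterministic, with mesh $|\cP|$. The $p$-variation of a path in a normed space is $\|y\|_{p\var;[s,t]}$.

\item {\it Spaces of the driver:} Throughout, $\tau\in(0,1)$ and $\lambda\in(0,1]$. The explicit conditions above are open, so they also cover $\tau=1$ after decreasing $\tau$. Let $\mathcal C^\lambda$ be the space of bounded $\lambda$-H\"older functions on $\R^d$, with $\|\phi\|_\lambda=\|\phi\|_\infty+[\phi]_\lambda$. A driver is a continuous path $t\mapsto\eta_t=\eta(t,\cdot)$ in $\mathcal C^\lambda$, or in $(\mathcal C^\lambda)^M$, with $\eta_0=0$. The Banach spaces $C^{\tau,\lambda}\subset\cV^{\tau,\lambda}$ are defined by the norms
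\[
\|\eta\|_{\tau,\lambda}=\sup_{s<t}\frac{\|\eta_{s,t}\|_\lambda}{|t-s|^\tau},\qquad \|\eta\|_{\cV}=\|\eta\|_{\frac1\tau\var;[0,T]}.
\]
The first is the space used in \cite{SZZ1}, with an equivalent norm. For $\eta\in\cV^{\tau,\lambda}$, the function $w(s,t)=\|\eta\|^{1/\tau}_{\frac1\tau\var;[s,t]}$ is continuous and superadditive \cite[Proposition 5.8]{FV}.

\item {\it Spaces of solutions:} For a continuous adapted $y$ and a progressive $z$, set
\begin{align*}
m_{p,k}(y;[u,v])&=\sup_{t\in[u,v]}\big\|\E_t\|y\|^k_{p\var;[t,v]}\big\|_\infty^{1/k},\\
\|z\|_{k\text{-BMO};[u,v]}&=\sup_{t\in[u,v]}\Big\|\E_t\Big(\int_t^v|z_r|^2dr\Big)^{k/2}\Big\|_\infty^{1/k}.
\end{align*}
For $p>2$, $\fB_{p,k}(u,v)$ consists of the pairs $(y,z)$ for which $y_v$ is bounded and both quantities are finite. By \eqref{e:BDG} and Lemma \ref{lem:JN}, this space does not depend on $k\ge1$. It is a Banach space under
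\[
\|(y,z)\|_{[u,v]}=\|y_v\|_\infty+m_{p,2}(y;[u,v])+\|z\|_{2\text{-BMO};[u,v]}.
\]
Since $y_t=\E_t[y_v-y_{t,v}]$, we have $\|y\|_\infty\le\|(y,z)\|_{[u,v]}$.
\end{itemize}

\section{Nonlinear Young integral beyond Young's condition}\label{sec:int}

\subsection{A condition on the conditional laws}

An \emph{atomic driver} on $[s,T]$ is a finite sum $\nu=\sum_{i=1}^n\phi_i\delta_{t_i}$ with $\phi_i\in\mathcal C^\lambda$ and $s\le t_1<\dots<t_n\le T$. We put
\[
\nu[X]=\sum_i\phi_i(X_{t_i}),\qquad \nu(I)=\sum_{t_i\in I}\phi_i,\qquad \|\nu\|_\tau=\sup\Big(\sum_l\|\nu(I_l)\|_\lambda^{1/\tau}\Big)^\tau,
\]
where the supremum runs over finite families of disjoint intervals $I_l$.

\begin{assumptionp}{(C)}\label{C}
There is $K\ge1$ such that, for every $s\in[0,T]$ and every atomic driver $\nu$ on $[s,T]$,
\[
\big|\E_s\,\nu[X]\big|\le K\|\nu\|_\tau\quad\text{a.s.}
\]
\end{assumptionp}

The next lemma is our tool for checking \ref{C}. Its proof uses the greedy decomposition of a path of finite variation, as in Hadac-Herr-Koch \cite[Section 2]{HHK}.

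\begin{lemma}\label{lem:osc}
Suppose that there are $\kappa\in[0,\tau)$ and $L>0$ such that
\begin{equation}\label{e:osc}
\Big|\E_{t_0}\sum_{i=1}^n\big(\phi_i(X_{t_i})-\phi_i(X_{t_{i-1}})\big)\Big|\le Ln^\kappa\quad\text{a.s.}
\end{equation}
whenever $n\ge1$, $0\le t_0\le\dots\le t_n\le T$ and $\|\phi_i\|_\lambda\le1$. Then \ref{C} holds. Conversely, \ref{C} implies \eqref{e:osc} with $\kappa=\tau$.
\end{lemma}

\begin{proof}
Let $\nu=\sum_i\phi_i\delta_{t_i}$ be an atomic driver on $[s,T]$ with $\|\nu\|_\tau\le1$. Put $\Phi_0=0$ and $\Phi_i=\phi_1+\dots+\phi_i$. For $j\ge0$, define $\Phi^j_0=0$ and
\[
\Phi^j_i=\Phi_i\ \text{ if }\|\Phi_i-\Phi^j_{i-1}\|_\lambda>2^{-j},\qquad \Phi^j_i=\Phi^j_{i-1}\ \text{ otherwise}.
\]
Then $\|\Phi^j_i-\Phi_i\|_\lambda\le2^{-j}$, and $\Phi^j$ changes its value at most $2^{j/\tau}$ times. Moreover, $\Phi^0=0$, and $\Phi^j=\Phi$ for large $j$. With $D^j=\Phi^{j+1}-\Phi^j$, we thus have
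\[
\nu[X]=\sum_{j\ge0}\sum_i(D^j_i-D^j_{i-1})(X_{t_i}).
\]
Suppose that $D^j$ changes at the times $r_1<\dots<r_m$ to the values $\psi_1,\dots,\psi_m$. Then $m\lesssim2^{j/\tau}$ and $\|\psi_l\|_\lambda\le2^{1-j}$. By summation by parts, the inner sum equals
\[
\psi_m(X_{r_m})-\sum_{l=1}^{m-1}\big(\psi_l(X_{r_{l+1}})-\psi_l(X_{r_l})\big).
\]
By \eqref{e:osc}, its conditional expectation given $\mathcal F_s$ is $O(2^{-j(1-\kappa/\tau)})$. Summing over $j$ gives \ref{C}.

Conversely, $\nu=\sum_i\phi_i(\delta_{t_i}-\delta_{t_{i-1}})$ has at most $n+1$ atoms, and $\|\nu(I)\|_\lambda\le2$ for every interval $I$. Hence $\|\nu\|_\tau\le2(n+1)^\tau$.
\end{proof}

Although \ref{C} is only a bound, it implies a continuity property.

\begin{lemma}\label{lem:hump}
Assume \ref{C}. Let $\nu_j$ be atomic drivers on $[s,T]$ with $\|\nu_j\|_\tau\le c$ and $\epsilon_j:=\sup_I\|\nu_j(I)\|_\lambda\to0$, where $I$ runs over intervals. Then $\E_s\nu_j[X]\to0$ in $L^2(\Omega)$.
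\end{lemma}

\begin{proof}
These random variables are bounded by $Kc$. If the claim fails, we may therefore assume that $\E|\E_s\nu_j[X]|\ge c_0>0$ for all $j$. Let $B_j$ be the sum of the norms of the atoms of $\nu_j$. Passing inductively to a subsequence, we find $\delta_j\in(0,\epsilon_j]$ with
\[
\delta_j^{1/\tau-1}B_j\le2^{-j/\tau},\qquad \epsilon_{j+1}\le\delta_j/2.
\]
Fix disjoint intervals $I_l$. Write $x_{jl}=\|\nu_j(I_l)\|_\lambda=x'_{jl}+x''_{jl}$, where $x'_{jl}=x_{jl}\mathbf 1_{\{x_{jl}\le\delta_j\}}$. Then
\[
\sum_l(x'_{jl})^{1/\tau}\le\delta_j^{1/\tau-1}B_j\le2^{-j/\tau}.
\]
For fixed $l$, a nonzero $x''_{jl}$ lies in $(\delta_j,\epsilon_j]$. So each nonzero term is at most half the previous one, and $\sum_{j\le n}x''_{jl}\le2\max_{j\le n}x_{jl}$. Minkowski's inequality gives
\[
\Big(\sum_l\Big(\sum_{j\le n}x_{jl}\Big)^{1/\tau}\Big)^\tau\le1+2\Big(\sum_{j\le n}\sum_lx_{jl}^{1/\tau}\Big)^\tau\le1+2cn^\tau.
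\]
Thus $\|\sum_{j\le n}\pm\nu_j\|_\tau\le1+2cn^\tau$ for every choice of signs. Applying \ref{C} to each of the $2^n$ choices, we get $\sum_{j\le n}|\E_s\nu_j[X]|\le K(1+2cn^\tau)$ a.s. Hence $c_0n\le K(1+2cn^\tau)$ for all $n$, which is impossible since $\tau<1$.
\end{proof}

\subsection{Construction of the integral}

We use the same Riemann sums as \cite{SZZ1}, and ask only for convergence in probability. Our integral therefore agrees with the nonlinear Young integral whenever the latter exists.

\begin{definition}\label{def:int}
For a continuous process $y$ and a scalar driver $\eta$, we set
\[
\int_s^ty_r\,\eta(dr,X_r)=\lim_{|\cP|\to0}\sum_{[a,b]\in\cP}y_a\,\eta_{a,b}(X_a),
\]
where $\cP$ runs over the partitions of $[s,t]$, provided that the limit exists in probability.
\end{definition}

If $\eta$ is piecewise $C^1$ as a path in $\mathcal C^\lambda$, the integral equals $\int_s^ty_r\partial_r\eta(r,X_r)dr$.

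\begin{proposition}\label{prop:int}
Assume $\tau>1/2$ and \ref{C}. For each scalar $\eta\in\cV^{\tau,\lambda}$ there is a continuous adapted process $A^\eta$, linear in $\eta$, with the following properties.
\begin{itemize}
\item[(i)] For $q\in(1/\tau,2)$ and $s<t$, we have $m_{q,4}(A^\eta;[s,t])\lesssim w(s,t)^\tau$.
\item[(ii)] Let $p>2$ and $\tau+1/p>1$. If $y$ is continuous and has a.s. finite $p$-variation, then $\int_s^ty_r\eta(dr,X_r)$ exists and equals the pathwise Young integral $\int_s^ty_rdA^\eta_r$.
\end{itemize}
\end{proposition}

\begin{proof}
For a partition $\cP=\{t_i\}$ of $[0,T]$, consider the continuous adapted process
\[
A^\cP_t=\sum_i\eta_{t_i\wedge t,\,t_{i+1}\wedge t}(X_{t_i}).
\]

{\bf Step 1.} We first study conditional means. Let $a<b$ with $a\in[t_m,t_{m+1})$. Then
\[
A^\cP_{a,b}=\eta_{a,\,t_{m+1}\wedge b}(X_{t_m})+\nu^\cP[X],\qquad \nu^\cP=\sum_{a<t_i<b}\eta_{t_i,\,t_{i+1}\wedge b}\,\delta_{t_i}.
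\]
Since $\|\nu^\cP\|_\tau\le w(a,b)^\tau$, Assumption \ref{C} gives
\begin{equation}\label{e:mean}
|\E_aA^\cP_{a,b}|\le2Kw(a,b)^\tau.
\end{equation}
The first term of $A^\cP_{a,b}$ tends to zero uniformly as $|\cP|\to0$. If $I\subset[a,b]$ is an interval, then $\nu^\cP(I)$ is an increment of $\eta$ between two times within $|\cP|$ of the endpoints of $I$. By uniform continuity of $\eta$, we get $\sup_I\|(\nu^\cP-\nu^{\cP'})(I)\|_\lambda\to0$ as $|\cP|,|\cP'|\to0$. Lemma \ref{lem:hump} then yields
\begin{equation}\label{e:meanconv}
\E_aA^\cP_{a,b}-\E_aA^{\cP'}_{a,b}\to0\quad\text{in }L^2(\Omega).
\end{equation}

{\bf Step 2.} We now pass to the increments themselves. Fix $s<t$ and $\delta>0$, and put $\ell(r)=w(s,r)+\delta(r-s)$ and $\Lambda=\ell(t)$. Let $\cD_j$ be the partition of $[s,t]$ into $2^j$ intervals on each of which $\ell$ increases by $2^{-j}\Lambda$. These partitions are nested, their mesh tends to zero, and $w(a,b)\le2^{-j}\Lambda$ for $[a,b]\in\cD_j$. Set
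\[
S^\cP_j=\sum_{[a,b]\in\cD_j}\E_aA^\cP_{a,b}.
\]
The increment $A^\cP_{a,b}$ is $\mathcal F_a$-measurable unless $(a,b)$ contains a point of $\cP$. There are at most $\#\cP$ such intervals in $\cD_j$, and on each of them $|A^\cP_{a,b}|\le\#\cP\,(2^{-j}\Lambda)^\tau$. Hence $S^\cP_j\to A^\cP_{s,t}$ in $L^\infty(\Omega)$ as $j\to\infty$.

Let $u$ denote the point at which $\cD_{j+1}$ splits $[a,b]\in\cD_j$. Then
\[
S^\cP_{j+1}-S^\cP_j=\sum_{[a,b]\in\cD_j}\big(\E_uA^\cP_{u,b}-\E_aA^\cP_{u,b}\big).
\]
This is a sum of $2^j$ martingale differences, each bounded by $4K(2^{-j}\Lambda)^\tau$ because of \eqref{e:mean}. Burkholder's inequality and $\tau>1/2$ give, uniformly in $\cP$,
\begin{equation}\label{e:tail}
\big(\E_s|A^\cP_{s,t}-S^\cP_j|^4\big)^{1/4}\lesssim2^{-j(\tau-1/2)}\Lambda^\tau.
\end{equation}
Taking $j=0$, using \eqref{e:mean} and letting $\delta\to0$, we obtain
\begin{equation}\label{e:L4}
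\big(\E_s|A^\cP_{s,t}|^4\big)^{1/4}\lesssim w(s,t)^\tau.
\end{equation}
For fixed $j$ and $\delta$, \eqref{e:meanconv} shows that $S^\cP_j-S^{\cP'}_j\to0$ in $L^2(\Omega)$. Together with \eqref{e:tail}, this gives
\begin{equation}\label{e:conv}
A^\cP_{s,t}-A^{\cP'}_{s,t}\to0\quad\text{in }L^2(\Omega)\text{ as }|\cP|,|\cP'|\to0.
\end{equation}

{\bf Step 3.} By Lemma \ref{lem:chain}, Minkowski's inequality and \eqref{e:L4},
\[
\big(\E_s\|A^\cP\|^4_{q\var;[s,t]}\big)^{1/4}\le2\sum_{j\ge0}\Big(\sum_{[a,b]\in\cD_j}\big(\E_s|A^\cP_{a,b}|^4\big)^{q/4}\Big)^{1/q}\lesssim\sum_{j\ge0}2^{j(1/q-\tau)}\Lambda^\tau\lesssim\Lambda^\tau.
\]
Apply the same argument in $L^2(\Omega)$ to $A^\cP-A^{\cP'}$ on $[0,T]$. The series is dominated as above, and each of its terms tends to zero by \eqref{e:conv}. Hence $\E\|A^\cP-A^{\cP'}\|^2_{q\var;[0,T]}\to0$. Let $A^\eta$ be the limit, which does not depend on $q$. Fatou's lemma and $\delta\to0$ give (i).

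{\bf Step 4.} Choose $q\in(1/\tau,2)$ with $1/p+1/q>1$. Extend a partition $\cP$ of $[s,t]$ to $[0,T]$ without increasing its mesh. By Step 3 and \eqref{e:YL2}, $\int_s^ty\,dA^\cP\to\int_s^ty\,dA^\eta$ in probability. On $[a,b]\in\cP$, the path $A^\cP$ has the increments of $\eta(\cdot,X_a)$. So \eqref{e:YL1} gives
\[
\Big|\int_s^ty\,dA^\cP-\sum_{[a,b]\in\cP}y_a\eta_{a,b}(X_a)\Big|\lesssim\sum_{[a,b]\in\cP}\|y\|_{p\var;[a,b]}\,w(a,b)^\tau,
\]
where the sums run over the intervals in $[s,t]$. The right-hand side tends to zero by H\"older's inequality, since $\tau+1/p>1$.
\end{proof}

\section{BSDEs with bounded drivers}\label{sec:BSDE}

The conditions on the data are those of \cite{SZZ1}.

\begin{assumptionp}{(H)}\label{H}
The terminal value $\xi$ is $\mathcal F_T$-measurable and bounded. The function $f$ is progressively measurable and $C_1$-Lipschitz in $(y,z)$, with $|f(\cdot,0,0)|\le C_1$. The function $g=(g_1,\dots,g_M)$ is $C^2$, and $|g(0)|$, $|\nabla g|$ and $|\nabla^2g|$ are bounded by $C_1$.
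\end{assumptionp}

\begin{definition}\label{def:sol}
Let $\mathfrak H$ be the Banach space of pairs $(Y,Z)$, with $Y$ continuous and adapted and $Z$ progressive, normed by $\|Y\|_\infty+(\E\int_0^T|Z_r|^2dr)^{1/2}$. A pair in $\mathfrak H$ is a solution of \eqref{e:BSDE} if, for each $t$, the integrals exist in the sense of Definition \ref{def:int} and the equation holds a.s.
\end{definition}

Note that $\fB_{p,k}(0,T)\subset\mathfrak H$. We prove existence and uniqueness in the smaller space, and non-existence in the larger one.

\subsection{Sufficiency of the criterion}

In this subsection we assume $\tau>1/2$, \ref{C} and \ref{H}. We fix $p\in(2,\frac1{1-\tau})$ and $q\in(1/\tau,2)$ with $1/p+1/q>1$. For $U=(Y,Z)\in\fB_{p,2}(u,v)$ and $\eta\in\cV^{\tau,\lambda}$, put
\[
H_t=\int_u^tf(r,Y_r,Z_r)dr+\sum_{i=1}^M\int_u^tg_i(Y_r)dA_r^{\eta^i}.
\]
Given a bounded $\mathcal F_v$-measurable $\zeta$, we define $\Gamma^{\zeta,\eta}(U)=(\tilde Y,\tilde Z)$ by martingale representation:
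\begin{equation}\label{e:Gamma}
\tilde Y_t=\E_t[\zeta+H_{t,v}]=\zeta+H_{t,v}-\int_t^v\tilde Z_rdW_r,\qquad t\in[u,v].
\end{equation}
By Proposition \ref{prop:int}(ii), the fixed points of $\Gamma^{\zeta,\eta}$ are exactly the solutions in $\fB_{p,2}(u,v)$ of the equation on $[u,v]$ with terminal value $\zeta$.

\begin{lemma}\label{lem:Gamma}
The map $\Gamma^{\zeta,\eta}$ is well defined. Let $\varepsilon(u,v)=(v-u)^{1/2}+w(u,v)^\tau$. There is $c\ge1$, depending only on $\tau,p,K,C_1,T$ and the dimensions, such that, with all norms of pairs taken on $[u,v]$,
\begin{align}
\|\Gamma^{\zeta,\eta}(U)\|&\le c\|\zeta\|_\infty+c\,\varepsilon(u,v)(1+\|U\|),\label{e:G1}\\
\|\Gamma^{\zeta,\eta}(U)-\Gamma^{\zeta',\eta'}(U')\|&\le c\|\zeta-\zeta'\|_\infty+c(1+R)\big(\varepsilon(u,v)\|U-U'\|+\|\eta-\eta'\|_\cV\big),\label{e:G2}
\end{align}
where $R\ge\|U\|\vee\|U'\|$.
\end{lemma}

\begin{proof}
We omit $[u,v]$ from the notation. The first equality in \eqref{e:Gamma} gives $\|\tilde Y\|_\infty\le\|\zeta\|_\infty+m_{p,2}(H)$. The second one and It\^o's isometry then bound the BMO norm of $\tilde Z$, and \eqref{e:BDG} bounds $m_{p,2}(\tilde Y)$. Hence the linear map $(\zeta,H)\mapsto(\tilde Y,\tilde Z)$ satisfies
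\[
\|(\tilde Y,\tilde Z)\|\lesssim\|\zeta\|_\infty+m_{p,2}(H).
\]
It remains to estimate $m_{p,2}(H)$ and $m_{p,2}(H-H')$. By the Cauchy-Schwarz inequality, the $dr$-integrals contribute at most constant multiples of $(v-u)^{1/2}(1+\|U\|)$ and $(v-u)^{1/2}\|U-U'\|$, respectively.

For the other integrals we may take $M=1$. If $y$ is continuous and adapted, then \eqref{e:YL2}, the conditional Cauchy-Schwarz inequality, Lemma \ref{lem:JN} and Proposition \ref{prop:int}(i) give
\begin{equation}\label{e:intbound}
m_{p,2}\Big(\int_u^\cdot y\,dA^\eta\Big)\lesssim\big(\|y\|_\infty+m_{p,4}(y)\big)m_{q,4}(A^\eta)\lesssim\big(\|y\|_\infty+m_{p,2}(y)\big)w(u,v)^\tau.
\end{equation}
For $y=g(Y)$, the last bracket is $\lesssim1+\|U\|$. This proves \eqref{e:G1}.

Next, $g(Y)-g(Y')=G\,(Y-Y')$, where $G=\int_0^1\nabla g(\theta Y+(1-\theta)Y')d\theta$. The process $G$ is bounded and $m_{p,2}(G)\lesssim R$. So for $y=g(Y)-g(Y')$, the last bracket in \eqref{e:intbound} is $\lesssim(1+R)\|U-U'\|$. We obtain \eqref{e:G2} by applying \eqref{e:intbound} to both terms on the right of
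\[
\int g(Y)dA^\eta-\int g(Y')dA^{\eta'}=\int\big(g(Y)-g(Y')\big)dA^\eta+\int g(Y')dA^{\eta-\eta'}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:suff}
Let $\tau\in(1/2,1)$, and let $X$ be a continuous adapted process satisfying \ref{C}. Let $p\in(2,\frac1{1-\tau})$ and $k\ge1$. Then, for every $\eta\in\cV^{\tau,\lambda}$ and all data satisfying \ref{H}, BSDE \eqref{e:BSDE} has a unique solution in $\fB_{p,k}(0,T)$. The solution is a Lipschitz function of $(\xi,\eta)$ on bounded subsets of $L^\infty(\Omega)\times\cV^{\tau,\lambda}$.
\end{theorem}

\begin{proof}
Since $w$ is continuous and superadditive, $[0,T]$ can be split into intervals with $\varepsilon(u,v)\le\varepsilon_0$, whose number is bounded in terms of $\varepsilon_0$, $\tau$, $T$ and $\|\eta\|_\cV$. By \eqref{e:G1}, any solution $U\in\fB_{p,2}(u,v)$ on an interval with $c\,\varepsilon(u,v)\le1/2$ satisfies
\begin{equation}\label{e:apriori}
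\|U\|_{[u,v]}\le2c\|Y_v\|_\infty+1.
\end{equation}
Split $[0,T]$ into $n_0$ such intervals and iterate \eqref{e:apriori}. For every $S$, any solution in $\fB_{p,2}(S,T)$ with terminal value $\xi$ then satisfies
\[
\|Y\|_\infty\le R_0:=(3c)^{n_0}(1+\|\xi\|_\infty).
\]

Put $R=2cR_0+1$, and take a partition of $[0,T]$ whose intervals satisfy $c(1+R)\varepsilon(u,v)\le1/2$. On such an interval, if $\|\zeta\|_\infty\le R_0$, Lemma \ref{lem:Gamma} shows that $\Gamma^{\zeta,\eta}$ is a contraction of the closed ball of radius $R$ into itself. We can therefore solve the equation backwards, one interval at a time. At each step the new terminal value is bounded by $R_0$. The concatenated pair lies in $\fB_{p,2}(0,T)$, by the tower property and the subadditivity of $p$-variation over adjacent intervals.

Finally, let $U$ and $U'$ be solutions for $(\xi,\eta)$ and $(\xi',\eta')$. Choose $R_0$ and the partition so that they work for both. On each interval, both solutions have norm at most $R$ by \eqref{e:apriori}. Hence \eqref{e:G2} gives
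\[
\|U-U'\|_{[u,v]}\le2c\|Y_v-Y'_v\|_\infty+2c(1+R)\|\eta-\eta'\|_\cV.
\]
Iterating over the partition proves the Lipschitz estimate, and in particular uniqueness.
\end{proof}

\begin{remark}
Suppose that \ref{C} also holds for some $\tau'\in(1/2,\tau)$, as it does in all cases of Theorem \ref{thm:range}. The piecewise linear interpolations of $\eta$ converge to $\eta$ in $\cV^{\tau',\lambda}$. So the solution is a limit of solutions of classical Lipschitz BSDEs.
\end{remark}

\subsection{Necessity of the criterion}

To see that \ref{C} is necessary, it is enough to consider $N=M=1$, $\xi=0$, $f=0$ and $g=1$, that is,
\begin{equation}\label{e:add}
Y_t=\int_t^T\eta(dr,X_r)-\int_t^TZ_rdW_r.
\end{equation}

\begin{lemma}\label{lem:closed}
Let $\mathcal E$ be $C^{\tau,\lambda}$ or $\cV^{\tau,\lambda}$. If \eqref{e:add} has a solution for every $\eta\in\mathcal E$, then there is $K\ge1$ such that, for all $s$ and all piecewise $C^1$ drivers $\eta$,
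\begin{equation}\label{e:closed}
\Big|\E_s\int_s^T\partial_r\eta(r,X_r)dr\Big|\le K\|\eta\|_{\mathcal E}\quad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
Write $I_t(\eta)=\int_t^T\eta(dr,X_r)$. Each Riemann sum is a continuous linear map from $\mathcal E$ to the space of random variables with convergence in probability. By the Banach-Steinhaus theorem \cite[Theorem 2.8]{Rudin}, so is $I_t$.

A solution satisfies $Y_t=\E_tI_t(\eta)$, so it is unique and linear in $\eta$. By the continuity of $I_t$, we can pass to the limit in \eqref{e:add}. Hence the map $\eta\mapsto(Y,Z)$ from $\mathcal E$ to $\mathfrak H$ has closed graph. It is therefore bounded, which gives \eqref{e:closed}.
\end{proof}

In the counterexamples we use the frequencies $\omega_j=2^{j+1}\pi/T$ and the elementary bound
\begin{equation}\label{e:lac}
\sum_{j\ge1}2^{-j\tau}\min\{1,2^jh\}\lesssim h^\tau,\qquad h>0.
\end{equation}

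\begin{theorem}\label{thm:nec}
Let $X$ be a continuous adapted process. Suppose that $\tau\le1/2$ or that \ref{C} fails. Then there are $\eta\in\cV^{\tau,\lambda}$ and an affine $g$ such that \eqref{e:BSDE}, with $\xi=0$ and $f=0$, has no solution. If $\tau\le1/2$, one can take $\eta\in C^{\tau,\lambda}$.
\end{theorem}

\begin{proof}
Suppose first that \eqref{e:add} is solvable for all $\eta\in\cV^{\tau,\lambda}$. We show that \ref{C} holds; the case $s=T$ is trivial. Let $\nu=\sum_i\phi_i\delta_{t_i}$ be an atomic driver on $[s,T]$ with $s<T$. For small $h$, choose disjoint intervals $[a_i,a_i+h]\subset[s,T]$ containing $t_i$, and set
\[
\eta_t=\int_0^1\sum_i\phi_i\mathbf 1_{\{t\ge a_i+\theta h\}}\,d\theta.
\]
This driver is piecewise linear. It is an average of step functions whose $1/\tau$-variation is at most $\|\nu\|_\tau$, so $\|\eta\|_\cV\le\|\nu\|_\tau$. By \eqref{e:closed},
\[
\Big|\E_s\sum_i\frac1h\int_{a_i}^{a_i+h}\phi_i(X_r)dr\Big|\le K\|\nu\|_\tau.
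\]
Letting $h\to0$ gives \ref{C}.

For $\tau\le1/2$, the obstruction is the classical one of Young \cite{Young}. Take $N=M=2$, $g_1(y)=(1,0)^\top$ and $g_2(y)=(0,y^1)^\top$. Let $\eta^1,\eta^2$ be $1/2$-H\"older in time and independent of $x$. Any solution has $Y^1_t=\eta^1_{t,T}$, so the Riemann sums of $\int_0^T\eta^1d\eta^2$ must converge. If this held for all such pairs, the limit would be a bounded bilinear form, by the Banach-Steinhaus theorem. However, the paths
\[
\eta^1_t=\sum_{j=1}^n2^{-j/2}(\cos\omega_jt-1),\qquad \eta^2_t=\sum_{j=1}^n2^{-j/2}\sin\omega_jt
\]
have bounded $1/2$-H\"older norms by \eqref{e:lac}, while $\int_0^T\eta^1d\eta^2=\pi n$.
\end{proof}

\begin{remark}
The failure does not depend on Definition \ref{def:int}. The proofs of Theorems \ref{thm:nec} and \ref{thm:sharp} also show that the classical solutions for piecewise $C^1$ drivers are unbounded on a bounded set of drivers. By scaling, they are unbounded near $\eta=0$. So the classical solution map has no extension that is continuous into $\mathfrak H$.
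\end{remark}

\section{Diffusions and It\^o processes}\label{sec:diff}

\subsection{Regularity of conditional laws without ellipticity}

The next assumption says that $X$ has finite $\rho$-variation once conditionally Gaussian increments have been removed.

\begin{assumptionp}{(G)}\label{G}
Let $\rho\ge1$ and $L>0$. For each $s\in[0,T]$ there is a $\mathcal B([s,T])\otimes\mathcal F_s$-measurable process $\sigma^s$ in $\R^{d\times d}$, with $|\sigma^s|\le L$. The remainders $R_{s,t}=X_{s,t}-\int_s^t\sigma^s_rdW_r$ satisfy
\[
\E_{s_0}\Big(\sum_{j=1}^n|R_{s_{j-1},s_j}|^\rho\Big)^{1/\rho}\le L\quad\text{a.s., whenever }0\le s_0\le\dots\le s_n\le T.
\]
\end{assumptionp}

Denote by $\gamma_\Sigma$ the centered Gaussian law with covariance $\Sigma$, which may be singular.

\begin{lemma}\label{lem:gauss}
Let $1\le m\le n$, and let $0\le\Sigma_0\le\dots\le\Sigma_m$ be symmetric $D\times D$ matrices with $\tr\Sigma_m\le\Lambda$. Let $\Psi_1,\dots,\Psi_m$ be bounded functions on $\R^D$ such that $[\Psi_i]_\lambda\le2$ and $\|\Psi_i\|_{L^2(\gamma_\Sigma)}\le\beta$ for all $0\le\Sigma\le\Sigma_m$. Then
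\[
\sum_{i=1}^m\big|\gamma_{\Sigma_i}(\Psi_i)-\gamma_{\Sigma_{i-1}}(\Psi_i)\big|\le C\log(2n)\Big(\beta+\frac mn\Big),
\]
where $C$ depends only on $D$, $\Lambda$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $\epsilon=n^{-1/\lambda}$. Replacing $\Sigma$ by $\Sigma+\epsilon^2I$ amounts to adding an independent Gaussian vector with covariance $\epsilon^2I$. This changes the mean and the $L^2$-norm of $\Psi_i$ by at most $2\sqrt D/n$. Up to a total error of $4\sqrt D\,m/n$, we may thus replace $\Sigma_i$ by $Q_i=\Sigma_i+\epsilon^2I$.

Fix $i$. For $\theta\in[0,1]$, put $Q=(1-\theta)Q_{i-1}+\theta Q_i$ and $B=Q^{-1/2}(Q_i-Q_{i-1})Q^{-1/2}$. Differentiating the Gaussian density gives
\[
\frac d{d\theta}\gamma_Q(\Psi_i)=\frac12\E\big[\Psi_i(Q^{1/2}G)\,(G^\top BG-\tr B)\big],
\]
where $G$ is a standard normal vector. Since $B\ge0$, the variance of $G^\top BG$ is $2\tr(B^2)\le2(\tr B)^2$. Moreover, $\tr B=\frac d{d\theta}\log\det Q$. By the Cauchy-Schwarz inequality,
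\[
\big|\gamma_{Q_i}(\Psi_i)-\gamma_{Q_{i-1}}(\Psi_i)\big|\le\Big(\beta+\frac{2\sqrt D}n\Big)\big(\log\det Q_i-\log\det Q_{i-1}\big).
\]
The last factors telescope, and their sum is at most $D\log(1+\Lambda n^{2/\lambda})$.
\end{proof}

The following proposition is the key estimate for degenerate processes.

\begin{proposition}\label{prop:G}
Under \ref{G}, the left-hand side of \eqref{e:osc} is $\lesssim n^{1-\lambda/\rho}\log^2(2n)$. Consequently, \ref{C} holds whenever $\tau+\lambda/\rho>1$.
\end{proposition}

\begin{proof}
By repeating the last time, we may assume that $n$ is a power of two. For any partition $t_0=s_0\le\dots\le s_m=t_n$ with $m\le n$, the inequalities of H\"older and Jensen give
\begin{equation}\label{e:Rsum}
\E_{t_0}\sum_{j=1}^m|R_{s_{j-1},s_j}|^\lambda\le L^\lambda n^{1-\lambda/\rho}.
\end{equation}
Put $X^a_r=X_a+\int_a^r\sigma^adW$, so that $X_r-X^a_r=R_{a,r}$. To a dyadic block of indices $J=\{j2^l+1,\dots,(j+1)2^l\}\subset\{1,\dots,n\}$ we attach the times $a=t_{j2^l}$, $b=t_{(j+1)2^l}$ and the sum
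\[
\Xi_J=\sum_{i\in J}\big(\phi_i(X^a_{t_i})-\phi_i(X^a_{t_{i-1}})\big).
\]
If $\#J\ge2$, let $J^-$ and $J^+$ be its two halves. Then
\begin{equation}\label{e:tele}
\begin{aligned}
\sum_{i=1}^n\big(\phi_i(X_{t_i})-\phi_i(X_{t_{i-1}})\big)
&=\sum_{i=1}^n\big(\phi_i(X_{t_i})-\phi_i(X^{t_{i-1}}_{t_i})\big)+\Xi_{\{1,\dots,n\}}\\
&\quad+\sum_{\#J\ge2}\big(\Xi_{J^-}+\Xi_{J^+}-\Xi_J\big).
\end{aligned}
\end{equation}
The first term on the right is controlled by \eqref{e:Rsum}. Given $\mathcal F_{t_0}$, the vectors $X^{t_0}_{t_i}-X_{t_0}$ are centered Gaussian with increasing covariances. So Lemma \ref{lem:gauss}, with $\beta=1$, gives $|\E_{t_0}\Xi_{\{1,\dots,n\}}|\lesssim\log(2n)$.

Now fix $J$ with $\#J\ge2$, and let $u$ be the initial time of $J^+$. The terms with $i\in J^-$ cancel, so
\[
\Xi_{J^-}+\Xi_{J^+}-\Xi_J=\sum_{i\in J^+}\big(\Psi_i(\mathbf G_{t_i})-\Psi_i(\mathbf G_{t_{i-1}})\big),
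\]
where
\[
\mathbf G_r=\Big(\int_u^r\sigma^udW,\int_u^r\sigma^adW\Big)\in\R^{2d},\qquad \Psi_i(x,y)=\phi_i(X_u+x)-\phi_i(X^a_u+y).
\]
Both integrands are $\mathcal F_u$-measurable. Hence, given $\mathcal F_u$, the vector $\mathbf G_r$ is centered Gaussian. Its covariance $\Sigma_r$ increases with $r$ and has trace at most $2L^2T$. We also have $[\Psi_i]_\lambda\le2$ and
\[
|\Psi_i(x,y)|\le|R_{a,u}|^\lambda+|x-y|^\lambda.
\]
If $0\le\Sigma\le\Sigma_b$, then $\int|x-y|^2d\gamma_\Sigma\le\Delta^2:=\int_u^b|\sigma^u_r-\sigma^a_r|^2dr$. Thus Lemma \ref{lem:gauss} applies conditionally on $\mathcal F_u$, with $\beta=|R_{a,u}|^\lambda+\Delta^\lambda$.

To estimate $\Delta$, observe that
\[
\int_u^b(\sigma^u_r-\sigma^a_r)dW_r=R_{a,b}-R_{a,u}-R_{u,b}.
\]
Given $\mathcal F_u$, this is a centered Gaussian vector with second moment $\Delta^2$. One of its coordinates has variance at least $\Delta^2/d$, so its $\lambda$-th absolute moment is $\gtrsim\Delta^\lambda$. We conclude that
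\[
\big|\E_u[\Xi_{J^-}+\Xi_{J^+}-\Xi_J]\big|\lesssim\log(2n)\Big(\E_u\big[|R_{a,b}|^\lambda+|R_{a,u}|^\lambda+|R_{u,b}|^\lambda\big]+\frac{\#J}n\Big).
\]
As $J$ runs over the blocks of a given size, the intervals $[a,b]$ form a partition of $[t_0,t_n]$. So do the intervals $[a,u]$ and $[u,b]$ taken together. By \eqref{e:Rsum}, these blocks contribute $\lesssim n^{1-\lambda/\rho}\log(2n)$ to the conditional expectation of \eqref{e:tele} given $\mathcal F_{t_0}$. There are $\log_2n$ sizes, which proves the estimate. The last assertion follows from Lemma \ref{lem:osc}.
\end{proof}

\subsection{The ranges of well-posedness}

For nondegenerate processes we use the following simpler test.

\begin{lemma}\label{lem:smooth}
Suppose that, for $v<s<t$ and $\|\phi\|_\lambda\le1$,
\begin{equation}\label{e:smooth}
\E_v|X_{v,t}|\lesssim(t-v)^{1/2},\qquad \big|\E_v[\phi(X_t)-\phi(X_s)]\big|\lesssim\log\frac{t-v}{s-v}+(t-s)^{1/2}.
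\end{equation}
Then \ref{C} holds for every $\tau>1/2$.
\end{lemma}

\begin{proof}
We check \eqref{e:osc} with $\kappa=1/2$. Let $t^*=t_0+n^{-2/\lambda}$, and split the interval $[t_{i-1},t_i]$ containing $t^*$, if there is one. By the first bound and Jensen's inequality, each interval to the left of $t^*$ contributes $\lesssim1/n$. For the intervals to the right, we use the second bound with $v=t_0$. The logarithms telescope to $O(\log(2n))$, and the square roots add up to at most $(nT)^{1/2}$.
\end{proof}

For $\alpha\in[0,1/2]$, we call $X_t=x+\int_0^tb_rdr+\int_0^t\sigma_rdW_r$ an \emph{It\^o process of class $\alpha$} if $b$ and $\sigma$ are bounded and progressive, and
\begin{equation}\label{e:alpha}
\E_s|\sigma_r-\sigma^s_r|^2\lesssim(r-s)^{2\alpha},\qquad s<r,
\end{equation}
for some uniformly bounded $\mathcal B([s,T])\otimes\mathcal F_s$-measurable processes $\sigma^s$. The choice $\sigma^s_r=\sigma_s$ covers volatilities that are $\alpha$-H\"older in conditional mean square. Every bounded volatility is of class $0$.

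\begin{theorem}\label{thm:range}
Let $\tau\in(1/2,1)$ and $\lambda\in(0,1]$. Assumption \ref{C}, and hence the conclusion of Theorem \ref{thm:suff}, holds in each of the following cases.
\begin{itemize}
\item[(a)] $X_t=V_t+\int_0^t\sigma(r,X_r)dW_r$, where $\sigma$ is bounded, Borel, and Lipschitz in $x$ uniformly in $r$. The process $V$ is continuous and adapted, and $m_{\rho,1}(V;[0,T])<\infty$ for some $\rho\ge1$ with $\tau+\lambda/\rho>1$.
\item[(b)] $X$ is an It\^o process of class $\alpha$, and $\tau+(\frac12+\alpha)\lambda>1$.
\item[(c)] $X_t=x+\int_0^tb_rdr+\int_0^t\sigma(r,X_r)dW_r$, where $b$ is bounded and progressive, $\sigma$ is as in (a), and $\sigma\sigma^\top$ is uniformly positive definite.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We verify \ref{G}. If $\rho>2$, we take $\sigma^s=0$ and use \eqref{e:BDG}. If $\rho\le2$, we take $\sigma^s_r=\sigma(r,X_s)$. Then $R_{s,t}=V_{s,t}+E_{s,t}$ with $E_{s,t}=\int_s^t(\sigma(r,X_r)-\sigma(r,X_s))dW_r$. By It\^o's isometry and the inequalities of Cauchy-Schwarz and Doob,
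\begin{align*}
\sum_j\E_{s_0}|E_{s_{j-1},s_j}|
&\lesssim\sum_j(s_j-s_{j-1})^{1/2}\Big(\E_{s_0}\sup_{r\in[s_{j-1},s_j]}|X_{s_{j-1},r}|^2\Big)^{1/2}\\
&\lesssim T^{1/2}\big(T+m_{\rho,2}(V;[0,T])^2\big)^{1/2}.
\end{align*}
This is finite by Lemma \ref{lem:JN}. Since $(\sum_j|R_{s_{j-1},s_j}|^\rho)^{1/\rho}\le\|V\|_{\rho\var;[s_0,T]}+\sum_j|E_{s_{j-1},s_j}|$, Assumption \ref{G} holds, and Proposition \ref{prop:G} applies.

(b) By \eqref{e:alpha}, $\E_s|R_{s,t}|^2\lesssim(t-s)^{1+2\alpha}$. For $\rho=2/(1+2\alpha)\in[1,2]$, this gives $\E_s|R_{s,t}|^\rho\lesssim t-s$. Hence \ref{G} holds with this $\rho$.

(c) We verify \eqref{e:smooth}, whose first part is clear. For the second we use one step of Levi's parametrix method \cite[Chapter 1]{Friedman}. Let $a=\sigma\sigma^\top$, and let $\mathsf p(r,x;t,y)$ be the density at $y-x$ of the centered Gaussian law with covariance $\int_r^ta(u,y)du$. For a.e. $r$ and a.e. $t$, respectively,
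\[
\partial_r\mathsf p=-\tfrac12\tr\big(a(r,y)\nabla_x^2\mathsf p\big),\qquad \partial_t\mathsf p=\tfrac12\tr\big(a(t,y)\nabla_x^2\mathsf p\big).
\]
For $0\le j\le4$ and some $c_0>0$, we also have
\begin{equation}\label{e:heat}
|\nabla^j_x\mathsf p|\lesssim(t-r)^{-(d+j)/2}e^{-c_0|x-y|^2/(t-r)}.
\end{equation}
For $\|\phi\|_\lambda\le1$, define
\begin{align*}
P(r,t)&=\int\mathsf p(r,X_r;t,y)\phi(y)dy,\\
F(r,t)&=\int\Big[\tfrac12\tr\big((a(r,X_r)-a(r,y))\nabla_x^2\mathsf p\big)+b_r\cdot\nabla_x\mathsf p\Big](r,X_r;t,y)\,\phi(y)dy.
\end{align*}
By \eqref{e:heat} and the Lipschitz continuity of $a$,
\[
|\partial_tP(r,t)|\lesssim(t-r)^{-1},\qquad |F(r,t)|\lesssim(t-r)^{-1/2},\qquad |\partial_tF(r,t)|\lesssim(t-r)^{-3/2}.
\]
Replacing $a(\cdot,y)$ by $a(\cdot,X_r)$ in the covariance changes $P(r,t)$ by $O((t-r)^{1/2})$. Hence $P(r,t)\to\phi(X_t)$ boundedly as $r\uparrow t$. It\^o's formula for fixed $y$ and Fubini's theorem now give
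\[
\E_v\phi(X_t)=P(v,t)+\E_v\int_v^tF(r,t)dr.
\]
Subtracting the same identity at time $s$, we obtain
\[
\big|\E_v[\phi(X_t)-\phi(X_s)]\big|\lesssim\log\frac{t-v}{s-v}+\int_s^t\frac{dr}{(t-r)^{1/2}}+\int_v^s\int_s^t\frac{du\,dr}{(u-r)^{3/2}}.
\]
The two integrals add up to at most $6(t-s)^{1/2}$. So Lemma \ref{lem:smooth} applies.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:sharp}
Let $\tau\in(0,1)$ and $\lambda\in(0,1]$. In each of the following cases, there are a process $X$ of the stated kind and a driver $\eta\in C^{\tau,\lambda}$ for which \eqref{e:add} has no solution.
\begin{itemize}
\item[(a)] $\tau+\lambda\le1$, and $X$ is a diffusion with smooth, bounded, Lipschitz, time-independent coefficients. If $d\ge2$, it can be taken without drift.
\item[(b)] $\tau+(\frac12+\alpha)\lambda<1$ with $\alpha\in[0,\frac12]$, and $X$ is a martingale and an It\^o process of class $\alpha$.
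\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:closed}, it suffices to find piecewise $C^1$ drivers $\eta^n$, bounded in $C^{\tau,\lambda}$, such that $|\E\int_0^T\partial_t\eta^n(t,X_t)dt|\to\infty$.

(a) If $d\ge2$, let $X_t=e^{t/2}(\cos W^1_t,\sin W^1_t,0,\dots,0)$. This process is bounded and solves $dX=(-X^2,X^1,0,\dots,0)dW^1$, so the coefficient may be cut off outside a ball. The function $\psi(x)=2\log(|x|\vee1)$ is Lipschitz and satisfies $\psi(X_t)=t$. If $d=1$, take $X_t=t$ and $\psi(x)=x$. Define
\[
\eta^n(t,x)=\sum_{j=1}^n2^{-j(\tau+\lambda)}\sin(\omega_jt)\cos(\omega_j\psi(x)).
\]
Since $\|\cos(\omega_j\psi)\|_\lambda\lesssim2^{j\lambda}$, these drivers are bounded in $C^{\tau,\lambda}$ by \eqref{e:lac}. On the other hand,
\[
\int_0^T\partial_t\eta^n(t,X_t)dt=\pi\sum_{j=1}^n2^{j(1-\tau-\lambda)}\ge\pi n.
\]

(b) We may assume $d=1$. For $n\ge1$, let $J_n=[T-2T4^{-n},T-T4^{-n}]$, $h_n=T4^{-n^2}$ and $\epsilon_n=h_n^{1/2+\alpha}$. Put
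\[
\sigma(t,x)=\sum_{n\ge1}\mathbf 1_{J_n}(t)\,h_n^\alpha\sqrt{2+\cos\big(t/h_n+x/\epsilon_n\big)}.
\]
For $t\in J_n$, the function $\sigma(t,\cdot)$ is bounded by $\sqrt3h_n^\alpha$ and is $h_n^{-1/2}$-Lipschitz. So $dX=\sigma(t,X)dW$, $X_0=0$, has a strong solution on $[0,T)$. Its quadratic variation is bounded, so it extends to a continuous martingale on $[0,T]$.

We check \eqref{e:alpha} with $\sigma^s_r=\sigma(r,X_s)$. Let $r\in J_n$. If $r-s\ge h_n$, the bound on $\sigma$ suffices. If $r-s<h_n$, then $[s,r]$ meets no other $J_m$, and
\[
\E_s|\sigma(r,X_r)-\sigma(r,X_s)|^2\le h_n^{-1}\,\E_s|X_{s,r}|^2\le3h_n^{2\alpha-1}(r-s)\le3(r-s)^{2\alpha}.
\]

Let $F(\theta)=\sin\theta-\cos\theta+\frac18\sin2\theta$, and define
\[
\eta^n(t,x)=h_n^{\tau-1}\epsilon_n^\lambda\int_0^t\mathbf 1_{J_n}(r)F'\big(r/h_n+x/\epsilon_n\big)dr.
\]
As $F$ is smooth and periodic, $\|\eta^n_{s,t}\|_\lambda\lesssim h_n^\tau\min\{1,|t-s|/h_n\}\le|t-s|^\tau$. On $J_n$, the process $\theta_t=t/h_n+X_t/\epsilon_n$ satisfies
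\[
d\theta_t=h_n^{-1}dt+h_n^{-1/2}\sqrt{2+\cos\theta_t}\,dW_t.
\]
By It\^o's formula, the drift of $\cos\theta_t$ is $-h_n^{-1}(F'(\theta_t)+\frac14)$. Therefore $|\E\int_{J_n}(F'(\theta_t)+\frac14)dt|\le2h_n$, and
\[
\Big|\E\int_0^T\partial_t\eta^n(t,X_t)dt\Big|\ge h_n^{\tau+(\frac12+\alpha)\lambda-1}\big(T4^{-n-1}-2h_n\big)\longrightarrow\infty.\qedhere
\]
\end{proof}

Theorem \ref{thm:range}(a) with $\rho=1$, Theorem \ref{thm:nec} and Theorem \ref{thm:sharp}(a) together give the exact range for diffusions.

\begin{corollary}
BSDE \eqref{e:BSDE} is solvable for all diffusions $X$ with bounded coefficients that are Lipschitz in space, all $\eta\in C^{\tau,\lambda}$ and all data satisfying \ref{H} if and only if
\[
\tau>\tfrac12\qquad\text{and}\qquad\tau+\lambda>1.
\]
In this range, the solution exists and is unique in $\fB_{p,k}(0,T)$ for $2<p<\frac1{1-\tau}$ and $k\ge1$.
\end{corollary}

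\begin{remark}
The case $\alpha=0$ of Theorem \ref{thm:sharp}(b) shows that $\tau+\lambda/2=1$ is the true threshold for martingales whose volatility is merely bounded. The gain for diffusions thus comes from the regularity of $\sigma$, and not from the martingale property alone.
\end{remark}

\section{An application to reflected processes}\label{sec:refl}

Let $\mathcal O\subset\R^d$ be a bounded smooth domain. Let $B$ be a fractional Brownian sheet on another probability space, with Hurst parameters $H_0$ in time and $H$ in each space variable. In connection with the Neumann problem for the stochastic heat equation, \cite[Section 5]{SZZ1} solves the linear BSDE driven by $B$ along reflected Brownian motion when $H_0+H/2>1$. The condition on $H$ can be dropped.

\begin{corollary}
Let $H_0\in(1/2,1)$ and $H\in(0,1)$, and let $X$ be Brownian motion normally reflected in $\overline{\mathcal O}$ and driven by $W$. Let $2<p<\frac1{1-H_0}$ and $k\ge1$. Then, for almost every path of $B$ and all data satisfying \ref{H}, BSDE \eqref{e:BSDE} with $\eta=B$ has a unique solution in $\fB_{p,k}(0,T)$. If also $H_0+H>1$, the same holds for every normally reflected diffusion with bounded Lipschitz coefficients.
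\end{corollary}

\begin{proof}
Since $X$ stays in $\overline{\mathcal O}$, we may multiply $B$ by a smooth spatial cutoff. By \cite[Lemma A.4]{SZZ1}, the product belongs a.s. to $C^{\tau,\lambda}$ for all $\tau<H_0$ and $\lambda<H$. It remains to check \ref{C} for $(\tau,\lambda)$ close to $(H_0,H)$.

The Neumann heat semigroup $(P_t)$ is analytic on $C(\overline{\mathcal O})$ \cite{Stewart}, so $\|\partial_tP_t\phi\|_\infty\lesssim t^{-1}\|\phi\|_\infty$ for $t\le T$. Its kernel satisfies a Gaussian upper bound \cite[Section 3.2]{Davies}, so $\E_v|X_{v,t}|\lesssim(t-v)^{1/2}$. Hence reflected Brownian motion satisfies \eqref{e:smooth}, and Lemma \ref{lem:smooth} applies.

For a reflected diffusion, apply It\^o's formula to a function in $C^2(\overline{\mathcal O})$ whose inward normal derivative equals $1$. It shows that the boundary local time $\ell$ satisfies $\E_s[\ell_T-\ell_s]\lesssim1$. So Theorem \ref{thm:range}(a) applies with $\rho=1$.
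\end{proof}

\appendix
\section{Some facts on \texorpdfstring{$p$}{p}-variation}\label{app}

For continuous paths and $1/p+1/q>1$, the Young-Lo\`eve estimates \cite[Theorem 6.8]{FV} read
\begin{align}
\Big|\int_s^ty\,dx-y_sx_{s,t}\Big|&\lesssim\|y\|_{p\var;[s,t]}\|x\|_{q\var;[s,t]},\label{e:YL1}\\
\Big\|\int_s^\cdot y\,dx\Big\|_{q\var;[s,t]}&\lesssim\Big(\sup_{[s,t]}|y|+\|y\|_{p\var;[s,t]}\Big)\|x\|_{q\var;[s,t]}.\label{e:YL2}
\end{align}
For $p>2$ and $k\ge1$, the Burkholder-Davis-Gundy inequality for $p$-variation (\cite[Theorem 14.12]{FV}; see \cite[Lemma A.1]{SZZ1} for the conditional form) states that
\begin{equation}\label{e:BDG}
\E_t\Big(\int_t^v|Z_r|^2dr\Big)^{k/2}\lesssim\E_t\Big\|\int_t^\cdot Z\,dW\Big\|^k_{p\var;[t,v]}\lesssim\E_t\Big(\int_t^v|Z_r|^2dr\Big)^{k/2}.
\end{equation}
The next two lemmas are known, and we include their short proofs. The first is the John-Nirenberg inequality in the form used in \cite{FSZZ}; see also \cite{LeJN}. The second is the usual chaining bound of Rademacher-Menshov type.

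\begin{lemma}\label{lem:JN}
If $y$ is continuous and adapted and $p,k\ge1$, then $m_{p,k}(y;[u,v])\le C_k\,m_{p,1}(y;[u,v])$.
\end{lemma}

\begin{proof}
We may assume that $a:=m_{p,1}(y;[u,v])\in(0,\infty)$. The bound $\E_S\|y\|_{p\var;[S,v]}\le a$ holds for stopping times $S$ in $[u,v]$ with finitely many values. It extends to all stopping times by approximation from above, since the $p$-variation is continuous in the endpoints. Fix $t\in[u,v]$, and define $S_0=t$ and
\[
S_{j+1}=\inf\{r\ge S_j:\|y\|_{p\var;[S_j,r]}\ge2a\}\wedge v.
\]
By Markov's inequality, $\mathbb P(S_{j+1}<v\,|\,\mathcal F_{S_j})\le\frac12\mathbf 1_{\{S_j<v\}}$. On $\{S_j=v\}$, subadditivity gives $\|y\|_{p\var;[t,v]}\le2aj$. Hence $\mathbb P(\|y\|_{p\var;[t,v]}>2aj\,|\,\mathcal F_t)\le2^{-j}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\cD_0=\{[s,t]\}$, let $\cD_{j+1}$ split each interval of $\cD_j$ in two, and suppose that $|\cD_j|\to0$. Then, for every continuous path $y$ and $q\ge1$,
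\[
\|y\|_{q\var;[s,t]}\le2\sum_{j\ge0}\Big(\sum_{[a,b]\in\cD_j}|y_{a,b}|^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
By continuity, it suffices to consider partitions whose points are endpoints of intervals in some $\cD_j$. Write each interval of such a partition as the union of the maximal intervals of $\bigcup_j\cD_j$ that it contains. At most two of these come from each $\cD_j$, and no interval is used twice. Minkowski's inequality gives the claim.
\end{proof}

\end{document}
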